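\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Unf}{Unf}
\DeclareMathOperator{\Der}{Der}
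\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Pullbacks of foliations from weighted projective spaces:\\ any codimension, finite and non-dominant maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a foliation of codimension $q$ on a weighted projective space $X$ of dimension $m$, and let $F:\PP^n\dashrightarrow X$ be generic. For $n\ge\max(m,q+2)$ and arbitrary $\alpha$, we compute the first order deformations of $F^*\alpha$ modulo pullbacks. When this quotient vanishes, the pullback morphism between the moduli schemes is smooth. For split foliations whose singularities are of Kupka type in codimension two, we prove smoothness for every $n\ge q+2$ and every $m$, once the degree of $F$ is large. Examples show that the degree condition is needed in every codimension, and that the bound $\max(m,q+2)$ is optimal for $q\ge2$.
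\end{abstract}

\tableofcontents

\medskip
{\small\noindent\textbf{\textit{Keywords:}} Singular foliations - Moduli spaces - Pullbacks - Unfoldings - Lefschetz theorems.}

\section{Introduction}

This article studies the scheme $\FF^q(\PP^n,d)$ of codimension $q$ foliations defined by sections of $\Omega^q_{\PP^n}(d)$, near the foliations of pullback type. Many of its known irreducible components were found by proving that a deformation of a generic pullback is again a pullback.

For foliations on $\PP^2$ this was done by Camacho and Lins Neto \cite{CL} for linear maps, and by Cerveau, Lins Neto and Edixhoven \cite{CLE} for maps of any degree. Costa e Silva and Lins Neto \cite{CSL} treated foliations by curves on $\PP^{q+1}$. Cukierman, Pereira and Vainsencher \cite{CPV} treated the foliation by points of a weighted projective space, and Cukierman and Pereira \cite{CP} treated linear pullbacks of foliations with split tangent sheaf.

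Our starting point is the Main Theorem of Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez \cite{GMQV}. It concerns a codimension one foliation $\alpha$ on $\PP^m(\bar e)$ which is split, has non-positive splitting, and is such that $d\alpha$ vanishes in codimension at least three. It says that for $n\ge m+2$ and generic $F:\PP^n\dashrightarrow\PP^m(\bar e)$, every first order deformation of $F^*\alpha$ is a pullback. Perrella \cite{Per} later proved a version for one-parameter families, with target $\PP^m$, a smooth arithmetically Cohen--Macaulay source and no sign condition. His foliations are still split and of codimension one, and his source still has dimension at least $m+2$.

In all these results the map has fibers of positive dimension. However, generic logarithmic foliations are pullbacks from weighted projective spaces of arbitrarily large dimension, and they are stable for every $n\ge q+2$ \cite{CA,CLlog}. It is natural to ask whether the theorem of \cite{GMQV} holds in that whole range. We show that it does when $F$ has large degree, and that it can fail otherwise. For $n\ge m$ we remove the hypotheses on $\alpha$ altogether and give a necessary and sufficient condition. Both results hold in every codimension and to all orders.

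\subsection{Statement of results}

Let $X=\PP^m(\bar e)$ have positive weights $e_0,\dots,e_m$. We write $A=\CC[x_0,\dots,x_m]$, $V=\CC^{m+1}$ and $R=\sum e_ix_i\,\partial/\partial x_i$, with $\deg x_i=\deg dx_i=e_i$. For $\PP^n$ we write $S=\CC[z_0,\dots,z_n]$ and $Y=\CC^{n+1}$. Zero sets of forms are taken in $V$ or $Y$.

\begin{definition}
Let $1\le q\le m$. A \emph{foliation of codimension $q$ and degree $\delta$} on $X$ is a polynomial $q$-form $\alpha$ of degree $\delta$, up to scalars, which vanishes in codimension at least two and satisfies
\begin{equation}\label{eq:int}
i_R\alpha=0,\qquad (i_\xi\alpha)\wedge\alpha=0,\qquad (i_\xi\alpha)\wedge d\alpha=0\qquad\text{for all }\xi\in\textstyle\bigwedge^{q-1}V .
\end{equation}
These equations (see \cite{Med,CP}) define the scheme $\FF^q(X,\delta)$. The foliation is \emph{split} if the module $T_\alpha=\{v\in\Der A: i_v\alpha=0\}$ is free. The splitting is \emph{non-positive} if there is a basis of vector fields of degrees $\ge0$.
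\end{definition}

For $q=1$ these are the notions of \cite{GMQV}, written in homogeneous coordinates by means of the Euler sequence. A \emph{map of degree $k\ge1$} is an element $F=(F_0,\dots,F_m)$ of $\MM_k=\prod_iS_{ke_i}$. Consider
\[
\Phi:\MM_k\times\FF^q(X,\delta)\dashrightarrow\FF^q(\PP^n,k\delta),\qquad (F,\alpha)\longmapsto F^*\alpha .
\]

\begin{definition}
The pair $(F,\alpha)$ is \emph{stable} if $\Phi$ is defined and is a smooth morphism at $(F,\alpha)$.
\end{definition}

Stability implies that every deformation of $F^*\alpha$ over a local Artin ring is the pullback of a deformation of $\alpha$ by a deformation of $F$. The conclusion of \cite{GMQV} is the first order case, namely the surjectivity of $d\Phi$.

\begin{definition}
Let $N$ be the graded $A$-module of forms $i_v\,d\alpha$ with $v$ a polynomial vector field. Let $E\supseteq N$ be the module of polynomial $q$-forms which equal $i_v\,d\alpha$ for some rational vector field $v$. We put $\Unf(\alpha)=E/N$, and call $\alpha$ \emph{regular} if $\Unf(\alpha)_j=0$ for all $j<\delta$.
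\end{definition}

For $q=1$, this regularity condition goes back to \cite{CL}, and Molinuevo \cite{Mol} related it to first order unfoldings.

\begin{mainthm}[Main Theorem]\label{thm1}
Let $\alpha\in\FF^q(X,\delta)$ be any foliation, let $n\ge\max(m,q+2)$, and let $F$ be a generic map of degree $k\ge1$. Then
\[
\coker d\Phi_{(F,\alpha)}\;\simeq\;\bigoplus_{j\ge1}\big(S/(F_0,\dots,F_m)\big)_{kj}\otimes_\CC\Unf(\alpha)_{\delta-j},
\]
and $(F,\alpha)$ is stable if and only if this space is zero. In particular, $(F,\alpha)$ is stable if $\alpha$ is regular, and the converse holds when $n>m$.
\end{mainthm}

If $\alpha$ is split and $Z=\{d\alpha=0\}$ has codimension at least three, then $\Unf(\alpha)=0$ by Lemma \ref{lem:split}. Thus Theorem \ref{thm1} contains the Main Theorem of \cite{GMQV}.

For such foliations we can also treat $n<m$. Let $c(\alpha)$ be the largest codimension of the subspace $\{v(x):v\in T_\alpha\}\subseteq V$, where $x$ is a general point of a component $Z'\ne\{0\}$ of $Z$ of codimension three. If there is no such component, put $c(\alpha)=0$. Since $R\in T_\alpha$, we have $c(\alpha)\le m$. Let $\kappa(\alpha)=\dim H^1(V\setminus Z,E)_\delta$, which is finite by \eqref{eq:H1} below.

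\begin{mainthm}\label{thm2}
Let $\alpha\in\FF^q(X,\delta)$ be split, with $d\alpha$ vanishing in codimension at least three. Let $n\ge q+2$ and let $F$ be a generic map of degree $k$. If $k\ge\kappa(\alpha)$, or if $n\ge c(\alpha)$, then $(F,\alpha)$ is stable.
\end{mainthm}

\begin{maincor}\label{cor}
Let $\mathcal C$ be an irreducible component of $\FF^q(X,\delta)$, reduced or not. Suppose that $(F,\alpha)$ is stable for some $\alpha\in\mathcal C$ and $F\in\MM_k$. Then the closure of $\Phi(\MM_k\times\mathcal C)$ is an irreducible component of $\FF^q(\PP^n,k\delta)$, with the same multiplicity as $\mathcal C$.
\end{maincor}

The numerical conditions in these theorems cannot be omitted.

\begin{mainthm}\label{thm3}
In each case below there is a split foliation $\alpha$ of codimension $q$ on $X$, with non-positive splitting and $d\alpha$ vanishing in codimension at least three, such that $d\Phi_{(F,\alpha)}$ is not surjective for generic $F$, for all $n\ge q+2$ and $k\ge1$ in the stated range.
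\begin{enumerate}
\item[(a)] $q\ge2$, $X=\PP^m$ with any $m\ge q+3$, and $\binom{n+k}{n}\le m$.
\item[(b)] $q=1$, $X$ a suitable weighted projective space of dimension $2r+5$ with any $r\ge2$, and $\binom{n+k}{n}\le r+2$.
\end{enumerate}
\end{mainthm}

By (a) with $k=1$ and Remark \ref{rem:curves}, the bound $\max(m,q+2)$ is optimal for all $m\ge q\ge2$. By (b), for every $n\ge3$ and $k\ge1$ some foliation satisfying the hypotheses of \cite{GMQV} has an unstable generic pullback of degree $k$ to $\PP^n$. For $q=1$ we do not determine the exact bound on $n$ that is valid for all $k$. When $m=2r+5$ it lies between $r+2$ and $m$.

The table shows the effect on the components of $\FF^1(\PP^n,d)$ listed in \cite{GMQV}, in the notation of that paper.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Components & \cite{GMQV} & Here, every $k$ & Here, $k\gg0$\\
\hline
$PB(n,k,\bar e,\ell)$ & $n\ge4$ & $n\ge3$ & $n\ge3$\\
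$PBTM$ and $\mathcal E(n,k)$ & $n\ge5$ & $n\ge3$ & $n\ge3$\\
$PB(n,k,\g(m))$ & $n\ge m+2$ & $n\ge m$ & $n\ge3$\\
$PB(n,k,\g_6)$, $PB(n,k,\g_7)$ & $n\ge8$, $n\ge9$ & $n\ge6$, $n\ge7$ & $n\ge3$\\
$\mathcal Log(n,\bar e)$ & $n\ge m+2$, special $\bar e$ & $n\ge3$, all $\bar e$ & $n\ge3$\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

We fix $\alpha$, put $\sigma=d\alpha$, and let $Z$ be the zero set of $\sigma$. Since $i_R\sigma=\delta\alpha$, the codimension of $Z$ is at least two. The letter $\Lambda$ denotes a local Artin $\CC$-algebra with residue field $\CC$, and $\Lambda'\to\Lambda$ denotes a small extension with kernel $\CC\epsilon$. The dual numbers are $\CC[\varepsilon]$.

Our forms have coefficients in $Q\otimes\Lambda$, where the domain $Q$ is a localization of a polynomial ring or one of the completions of Section \ref{sec:proof}. Let $K$ be the fraction field of $Q$. A form with nonzero reduction is \emph{decomposable} if it satisfies the Pl\"ucker relations. Equivalently, it is a product of $1$-forms over the local ring $K\otimes\Lambda$. As in \cite{CP}, it is convenient to replace $\alpha$ by $\sigma$.

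\begin{lemma}\label{lem:closed}
The map $\alpha_\Lambda\mapsto d\alpha_\Lambda$ is a bijection from the lifts of $\alpha$ of degree $\delta$ satisfying \eqref{eq:int} onto the closed decomposable lifts of $\sigma$ of degree $\delta$.
\end{lemma}

\begin{proof}
By Euler's formula, $d$ and $\delta^{-1}i_R$ are inverse bijections between $q$-forms killed by $i_R$ and closed $(q+1)$-forms, in degree $\delta$. The last two equations of \eqref{eq:int} say that $\alpha_\Lambda=\xi_1\wedge\dots\wedge\xi_q$ and $d\alpha_\Lambda=\xi_0\wedge\alpha_\Lambda$ over $K\otimes\Lambda$. Conversely, let $d\alpha_\Lambda=\xi_0\wedge\dots\wedge\xi_q$. Since $i_R\sigma\neq0$, we can choose the factors with $\xi_0(R)=\delta$ and $\xi_i(R)=0$ for $i>0$. Then $\alpha_\Lambda=\xi_1\wedge\dots\wedge\xi_q$.
\end{proof}

We call a closed form $\eta$ \emph{tangent to $\sigma$} if $\sigma+\varepsilon\eta$ is decomposable. If $\Sigma$ is a closed decomposable lift of $\sigma$ over $\Lambda'$, then $\Sigma+\epsilon\eta$ is another one exactly when $\eta$ is tangent to $\sigma$.

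\begin{lemma}\label{lem:LA}
Suppose that $Q$ is flat over $A$, and regard $\sigma$ as a form over $Q$.
\begin{enumerate}
\item If $\theta\in Q\otimes_AE$, then $d\theta$ is tangent to $\sigma$.
\item Let $\Sigma$ be a decomposable lift of $\sigma$ over $\Lambda'$, and let $v$ be a vector field over $Q\otimes\Lambda'$ with $i_v\Sigma=\epsilon\theta$. Then $\theta\in Q\otimes_AE$. In particular, $i_v\eta\in Q\otimes_AE$ if $\eta$ is tangent to $\sigma$ and $i_v\sigma=0$.
\item Suppose that $N=E$ near $x\in V$, and let $\sigma_\Lambda$ be a decomposable lift of $\sigma$. Every vector field germ at $x$ that annihilates $\sigma$ lifts to one that annihilates $\sigma_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Omega^q_A/E$ is torsion free, so it embeds in a free module. By flatness, $Q\otimes_AE$ consists of all the forms over $Q$ that equal $i_w\sigma$ with $w$ defined over $K$.

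For (1), write $\sigma=\bigwedge\xi_i$ and $\theta=i_w\sigma$. Then $\sigma+\varepsilon d\theta=\sigma+\varepsilon L_w\sigma=\bigwedge(\xi_i+\varepsilon L_w\xi_i)$.

For (2), write $\Sigma=\bigwedge\xi_i$, where the $\xi_i$ are part of a basis over $K\otimes\Lambda'$. The hypothesis gives $\xi_i(v)=\epsilon a_i$ with $a_i\in K$. Then $\theta=i_w\sigma$ for any $w$ on which the reductions of the $\xi_i$ take the values $a_i$.

For (3), proceed along small extensions. If $v$ annihilates $\sigma_\Lambda$ and $v'$ is any lift of $v$, then $i_{v'}\sigma_{\Lambda'}=\epsilon\theta$ with $\theta\in E_x=N_x$, by (2). Write $\theta=i_w\sigma$ with $w$ regular at $x$, and replace $v'$ by $v'-\epsilon w$.
\end{proof}

The module $E$ is saturated in a free module, hence reflexive. We fix a $\CC^*$-invariant open set $V^0$, with complement of codimension at least three, on which $E$ is locally free. Outside $Z$ the map $v\mapsto i_v\sigma$ has constant rank $q+1$, so $N=E$ is locally free there. Let $T_\sigma\subseteq\Der A$ be the kernel of this map.

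\begin{lemma}\label{lem:split}
We have $T_\alpha=AR\oplus T_\sigma$. If $\alpha$ is split and $Z$ has codimension at least three, then $N=E$, and $0\to T_\sigma\to\Der A\to E\to0$ is a free resolution.
\end{lemma}

\begin{proof}
Clearly $T_\sigma\subseteq T_\alpha$. If $v\in T_\alpha$, then $i_v\sigma=\lambda\alpha$. The function $\lambda$ is a polynomial because $\alpha$ vanishes on no divisor, and $v-\lambda R/\delta\in T_\sigma$. This gives the decomposition. Under the hypotheses, $N=\Der A/T_\sigma$ has projective dimension at most one and is locally free in codimension two. So it is reflexive, and it equals $E$ because they agree outside $Z$.
\end{proof}

For $q=1$ the vanishing of unfoldings of such foliations is known, see \cite{MMQ}.

We say that $F$ is \emph{$\sigma$-transverse} at $y\in Y$ if the map
\[
\Der S\longrightarrow F^*E:=S\otimes_AE,\qquad v\longmapsto\sum v(F_i)\otimes i_{\partial/\partial x_i}\sigma,
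\]
is onto at $y$. By Nakayama's lemma, this means that $N=E$ near $x=F(y)$, and that the image of $dF_y$ and the values of $T_\sigma$ at $x$ together span $V$. If $x\notin Z$, it means that $F^*\sigma$ does not vanish at $y$.

\begin{lemma}\label{lem:generic}
Let $n\ge q+2$ and let $F$ be generic. Then $F^{-1}(Z)\setminus\{0\}$ has codimension at least that of $Z$, and the following hold, with codimensions taken in $Y$.
\begin{enumerate}
\item The points outside $F^{-1}(Z)$ where $F$ is not $\sigma$-transverse have codimension at least three, and $F^*\alpha$ vanishes in codimension at least two.
\item If $n\ge m$, then $S$ is free over $A$, and the critical points of $F$ in $F^{-1}(Z)$ have codimension at least three.
\item If $\alpha$ is as in Theorem \ref{thm2}, $m\ge3$ and $n\ge c(\alpha)$, the points of $F^{-1}(Z)$ where $F$ is not $\sigma$-transverse have codimension at least four.
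\end{enumerate}
\end{lemma}

\begin{proof}
The origin has codimension $n+1\ge4$. Fix $y\ne0$ and a hyperplane $H$ complementary to $\CC y$. The linear map $F\mapsto(F(y),dF_y|_H)$ is onto $V\times\Hom(H,V)$, and $dF_y(y)=kR(F(y))$. Counting dimensions in $\MM_k\times Y$, a condition of codimension $c$ on these pairs holds in codimension at least $c$ on $Y\setminus\{0\}$ for generic $F$. Recall also that, for $a\le n$, the non-surjective maps $H\to\CC^a$ have codimension $n-a+1$.

For (1), take $a=q$ where $\alpha(F(y))\ne0$, and $a=q+1$ over the zero set of $\alpha$, which has codimension at least two. At a $\sigma$-transverse point of the first kind, $F^*\alpha$ does not vanish. For (2), the $F_i$ form a regular sequence, and we take $a=m+1$. For (3), take $a\le c(\alpha)$ over the general points of the codimension three components of $Z$. The rest of $Z$ has codimension at least four.
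\end{proof}

We will also use a standard consequence of the depth criterion for local cohomology. Let $M$ be a reflexive $S$-module which is locally free on an open set $U$ with complement of codimension at least three. Then
\begin{equation}\label{eq:H1}
H^0(U,M)=M,\qquad H^1(U,M)\simeq\Ext^1_S(M^\vee,S).
\end{equation}
To see the second formula, dualize a free resolution of $M^\vee$ and use $H^1(U,\OO)=0$. Thus $H^1(U,M)$ is finitely generated and supported outside $U$. It does not change if we remove from $U$ a set of codimension at least three. The same holds over $A$.

\subsection{Idea of the proof}

The pullback $F^*\sigma$ is the restriction to the graph of $F$ of the form $\sigma$ on $Y\times V$. Outside a set of codimension three, $\sigma$ is locally constant in directions transverse to the graph, as in the Kupka phenomenon \cite{Med}. So a deformation of $F^*\sigma$ extends locally to the formal neighborhood of the graph. The obstruction to gluing these extensions is a class in an $H^1$ with coefficients in $E$. A Lefschetz argument in the style of \cite{SGA2} shows that this class comes from $H^1(V^0,E)_\delta$, and by construction its pullback under $F$ is zero. When the class vanishes, the glued form is homogeneous, hence polynomial. We then expand it in the variables $z$, as for the linear pullbacks of \cite{CL}. The relation between unfoldings and the extension of foliations from a subvariety is also studied in \cite{PV}.

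\section{Proof of the main theorems}\label{sec:proof}

Let $F$ be a map such that $F^*\alpha$ vanishes in codimension at least two. Let $U\subseteq Y$ be an open cone whose complement has codimension at least three. Up to and including Proposition \ref{prop:coker} we assume:
\begin{itemize}
\item[(H1)] At every point of $U$, the map $F$ is a submersion or is $\sigma$-transverse.
\item[(H2)] $\Tor_1^A(S,E)=0$, and $F^*E$ is reflexive.
\item[(H3)] Either $H^1(U,F^*E)=0$, or else $F(U)\subseteq V^0$ and $F^*:H^1(V^0,E)_\delta\to H^1(U,F^*E)$ is injective.
\end{itemize}

Grade $P=S\otimes_\CC A$ by $\deg z_l=1$ and $\deg x_i=ke_i$. Put $u_i=x_i-F_i$, so that $P=S[u]$ and $u=0$ is the graph of $F$. For homogeneous $f\in S$ with $\emptyset\ne D(f)\subseteq U$, let $\wh P_f\subseteq S_f[[u]]$ be the span of the homogeneous series. This is the $(u)$-adic completion of $P_f$, taken degree by degree. By the Artin--Rees lemma it is flat over $P$, and $\wh E_f=\wh P_f\otimes_AE$ is the corresponding completion of $S_f\otimes_\CC E$.

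The first Koszul homology of $u$ on $S\otimes_\CC E$ is $\Tor_1^A(S,E)=0$. So $u$ is a regular sequence on this graded module, and
\begin{equation}\label{eq:gr}
(u)^l\wh E_f/(u)^{l+1}\wh E_f=\bigoplus_{|I|=l}(F^*E)_f\,u^I .
\end{equation}

Cover $U$ by finitely many sets $D(f_a)$, and let $\wh H^i$ be the cohomology of the \v Cech complex of the modules $\wh E_f$. A homogeneous series with coefficients in $H^0(U,\OO)=S$ is a polynomial. Since $E$ is the kernel of a map of free modules, it follows that
\begin{equation}\label{eq:H0}
\wh H^0=S\otimes_\CC E .
\end{equation}
The derivatives $\partial/\partial z_l$, taken with $x$ fixed, act on this \v Cech complex.

\begin{lemma}\label{lem:local}
Let $(F_\Lambda,\sigma_\Lambda)$ be a deformation of $(F,\sigma)$. There are $\zeta_0,\dots,\zeta_n\in\wh P_f\otimes\Lambda$ of degree one such that $\zeta\equiv z$ modulo $(x-F_\Lambda)$ and $\sigma_\Lambda=\zeta^*(F_\Lambda^*\sigma_\Lambda)$.
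\end{lemma}

\begin{proof}
In this proof we write $u=x-F_\Lambda$, which does not change the completion. Consider the map $v\mapsto(v(u_i))_i$ from the polynomial vector fields on $Y\times V$ annihilating $\sigma_\Lambda$ to $(P\otimes\Lambda)^{m+1}$. It is onto at every point of the graph over $U$. Indeed, where $F$ is a submersion the fields $\partial/\partial z_l$ suffice. Where $F$ is $\sigma$-transverse we add the fields given by Lemma \ref{lem:LA}(3).

Hence over $\wh P_f\otimes\Lambda$ there are homogeneous fields $v_i$ with $i_{v_i}\sigma_\Lambda=0$ and $v_i(u_j)=\delta_{ij}$. The field $\X=\sum u_iv_i$ has degree zero and satisfies
\[
i_\X\sigma_\Lambda=0,\qquad L_\X\sigma_\Lambda=0,\qquad \X(u_i)=u_i,\qquad \X(z_l)\in(u).
\]
Let $\JJ=(u,du)$ be the ideal of forms that restrict to zero on the graph. The operator $L_\X$ acts on $\JJ^l/\JJ^{l+1}$ as multiplication by $l$, so it is bijective on $\JJ$. Put $\zeta_l=z_l-L_\X^{-1}\X(z_l)$, so that $\X(\zeta_l)=0$. The form $\sigma_\Lambda-\zeta^*(F_\Lambda^*\sigma_\Lambda)$ lies in $\JJ$ and is killed by $L_\X$. Therefore it is zero.
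\end{proof}

\begin{lemma}\label{lem:poincare}
Let $\eta$ be a form over $\wh P_f$ which is tangent to $\sigma$ and restricts to zero on the graph. Then $\eta=d\theta$ for a unique $\theta\in(u)\wh E_f$.
\end{lemma}

\begin{proof}
Take $\X$ as above, with $\Lambda=\CC$. For $\theta\in\wh E_f$ we have $i_\X\theta=0$. Hence $L_\X\theta=\sum u_i\,i_{v_i}d\theta$, and this lies in $(u)\wh E_f$ by Lemma \ref{lem:LA}. So $L_\X$ acts as multiplication by $l$ on $(u)^l\wh E_f/(u)^{l+1}\wh E_f$, and it is bijective on $(u)\wh E_f$. Since $L_\X\theta=i_\X d\theta$, this proves uniqueness.

By Lemma \ref{lem:LA}(2), $i_\X\eta\in(u)\wh E_f$. Choose $\theta\in(u)\wh E_f$ with $L_\X\theta=i_\X\eta$. Then $\eta-d\theta$ is a closed element of $\JJ$ killed by $i_\X$. It is thus killed by $L_\X$, and so it vanishes.
\end{proof}

For the next lemma, suppose that $F(U)\subseteq V^0$. Take the cover of $U$ to refine the preimage of a finite cover of $V^0$ by homogeneous principal open sets. This gives a map from the \v Cech complex of $S\otimes_\CC E$ on $Y\times V^0$ to the completed \v Cech complex. It is $P$-linear and commutes with the $\partial/\partial z_l$.

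\begin{lemma}\label{lem:lefschetz}
If $F(U)\subseteq V^0$, the induced map $S\otimes_\CC H^1(V^0,E)\to\wh H^1$ is bijective.
\end{lemma}

\begin{proof}
We first show that every homogeneous element of either side is killed by an ideal $\ia\subseteq P$ of height at least three. On the left this follows from \eqref{eq:H1}.

For the right side, consider $M=H^1(U,F^*E)\otimes_\CC\CC[u]$. By \eqref{eq:H1}, it is a finitely generated graded $P$-module of dimension at most $\dim P-3$. The degree $j$ part of the completed \v Cech complex is complete for the $(u)$-adic filtration. By \eqref{eq:gr}, the groups $H^1$ of its graded pieces add up to the finite dimensional space $M_j$. So they vanish from some step $l_0$ on. By successive approximation, the $l_0$-th subcomplex of the filtration has $H^1=0$. It follows that $\dim\wh H^1_j\le\dim M_j$ for all $j$. Comparing the growth of Hilbert functions, every homogeneous cyclic submodule of $\wh H^1$ has dimension at most $\dim P-3$, as required.

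Now fix a homogeneous ideal $\ia$ of height at least three, and let $C^\bullet$ be either \v Cech complex. Its terms are flat over $P$, because $E$ is locally free on $V^0$. Thus
\[
\Ext^i_P(P/\ia,C^j)=\Ext^i_P(P/\ia,P)\otimes_PC^j=0\qquad\text{for }i\le2 .
\]
So the hyper-Ext groups of $C^\bullet$ vanish in degrees at most two. The five-term exact sequence then gives a natural isomorphism
\[
\Hom_P(P/\ia,H^1(C^\bullet))\simeq\Ext^2_P(P/\ia,H^0(C^\bullet)).
\]
By \eqref{eq:H0} the two complexes have the same $H^0$. Hence our map is bijective on the elements killed by $\ia$, for every such $\ia$. This proves the lemma.
\end{proof}

An element $\Theta=\sum g_i\otimes\theta_i$ of $F^*E$ defines the form $\sum g_iF^*\theta_i$ on $Y$. We write $d\Theta$ for the differential of this form.

\begin{proposition}\label{prop:lift}
Let $(F_\Lambda,\sigma_\Lambda)$ be a deformation of $(F,\sigma)$, and let $F'$ be a lift of $F_\Lambda$ to $\Lambda'$. Let $\tau'$ be a closed decomposable lift of $F_\Lambda^*\sigma_\Lambda$ of degree $k\delta$. Then
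\[
\tau'=F'^*\sigma'+\epsilon\,d\Theta
\]
for some closed decomposable lift $\sigma'$ of $\sigma_\Lambda$ of degree $\delta$ and some $\Theta\in(F^*E)_{k\delta}$.
\end{proposition}

\begin{proof}
On each $D(f_a)$, lift the tuple of Lemma \ref{lem:local} to a tuple $\zeta'$ of degree one with $\zeta'\equiv z$ modulo $(x-F')$. Put $\Sigma_a=\zeta'^*\tau'$. This form is closed, decomposable and of degree $k\delta$. It lifts $\sigma_\Lambda$, and it restricts to $\tau'$ on the graph of $F'$. By Lemma \ref{lem:poincare},
\[
\Sigma_a-\Sigma_b=\epsilon\,d\theta_{ab},\qquad\theta_{ab}\in(u)\wh E_{f_af_b}.
\]
By uniqueness, $(\theta_{ab})$ is a cocycle of degree $k\delta$. We claim that its class $o\in\wh H^1$ is zero.

If $H^1(U,F^*E)=0$, then $\wh H^1=0$ by \eqref{eq:gr} and successive approximation. So assume the second alternative of (H3). The field $\partial/\partial z_l$ annihilates $\sigma_\Lambda$. By Lemma \ref{lem:LA}(2), $i_{\partial/\partial z_l}\Sigma_a=\epsilon\rho_a$ with $\rho_a\in\wh E_{f_a}$. As $\theta_{ab}$ involves only the differentials $dx_i$, we get
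\[
\partial\theta_{ab}/\partial z_l=i_{\partial/\partial z_l}d\theta_{ab}=\rho_a-\rho_b .
\]
Thus every $\partial/\partial z_l$ kills $o$. By Lemma \ref{lem:lefschetz}, $o$ is the image of $1\otimes o_0$ for some $o_0\in H^1(V^0,E)_\delta$. The reduction of $o$ modulo $(u)$ is $F^*o_0$, and it vanishes because $\theta_{ab}\in(u)\wh E_{f_af_b}$. By (H3) we have $o_0=0$, and the claim follows.

Write $\theta_{ab}=\theta_a-\theta_b$ with $\theta_a$ of degree $k\delta$. Modulo $(u)$, the $\theta_a$ glue to an element of $H^0(U,F^*E)=F^*E$. Subtracting a lift of this element to $S\otimes_\CC E$, we may assume that $\theta_a\in(u)\wh E_{f_a}$. The forms $\Sigma_a-\epsilon\,d\theta_a$ now glue to a homogeneous form $\Sigma$, which is therefore polynomial on $Y\times V$. It is closed and decomposable, it lifts $\sigma_\Lambda$, and it restricts to $\tau'$ on the graph of $F'$.

Let $\sigma'$ be the restriction of $\Sigma$ to $\{0\}\times V$. Then $\Sigma=\sigma'+\epsilon\eta$, where $\eta$ is tangent to $\sigma$ and restricts to zero on $\{0\}\times V$. Write $\eta=\sum_{j\ge1}\eta_j$, with $\eta_j$ of degree $j$ in $z$ and $dz$, and let $R_z=\sum z_l\,\partial/\partial z_l$. By Lemma \ref{lem:LA}(2), $i_{R_z}\eta$ lies in $S\otimes_\CC E$, and hence so do its components $i_{R_z}\eta_j$. Euler's formula gives $\eta=d\big(\sum_j j^{-1}i_{R_z}\eta_j\big)$. Restricting to the graph of $F'$ finishes the proof.
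\end{proof}

\begin{proposition}\label{prop:coker}
The cokernel of $d\Phi_{(F,\alpha)}$ is isomorphic to the quotient of $(S\otimes_A\Unf(\alpha))_{k\delta}$ by the image of $\Unf(\alpha)_\delta$. It vanishes if and only if $(F,\alpha)$ is stable.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:closed} on both $X$ and $\PP^n$. For $G\in\MM_k$, put $\Theta_G=\sum G_i\otimes i_{\partial/\partial x_i}\sigma$. By Cartan's formula, $(F+\varepsilon G)^*\sigma=F^*\sigma+\varepsilon\,d\Theta_G$. So the image of $d\Phi$ is represented by the forms $F^*\eta+d\Theta_G$, where $\eta$ is a form on $V$ of degree $\delta$ tangent to $\sigma$.

For $\Theta\in(F^*E)_{k\delta}$, the form $d\Theta$ is tangent to $F^*\sigma$: apply Lemma \ref{lem:LA}(1) over $P$ and restrict to the graph. By Proposition \ref{prop:lift} with $\Lambda=\CC$, the resulting map $(F^*E)_{k\delta}\to\coker d\Phi$ is onto. We claim that its kernel consists of the elements $1\otimes\theta_0+\Theta_G$ with $\theta_0\in E_\delta$. This gives the first assertion.

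These elements clearly lie in the kernel. For the converse, subtract some $\Theta_G$ and assume that $d\Theta=F^*\eta$. Lift $\Theta$ to a homogeneous $\widetilde\Theta\in S\otimes_\CC E$. The form $\eta-d\widetilde\Theta$ is tangent to $\sigma$ and restricts to zero on the graph. Its primitives from Lemma \ref{lem:poincare} glue, by uniqueness and \eqref{eq:H0}, to an element of $S\otimes_\CC E$ with zero image in $F^*E$. Adding this element to $\widetilde\Theta$, we get $d\widetilde\Theta=\eta$. Contraction with $\partial/\partial z_l$ now gives $\partial\widetilde\Theta/\partial z_l=0$ for all $l$. Hence $\widetilde\Theta\in E_\delta$, which proves the claim.

If the cokernel vanishes, the element $\Theta$ of Proposition \ref{prop:lift} has the form $1\otimes\theta_0+\Theta_G$. Then
\[
\tau'=(F'+\epsilon G)^*(\sigma'+\epsilon\,d\theta_0).
\]
This verifies the infinitesimal criterion for smoothness of $\Phi$. Conversely, a smooth morphism has surjective differential.
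\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $U$ be the set of points of $F^{-1}(V^0)$ where $F$ is a submersion or is $\sigma$-transverse. By Lemma \ref{lem:generic}, $S$ is free over $A$ and $Y\setminus U$ has codimension at least three. Flatness gives (H2). It also gives
\[
H^1(U,F^*E)=H^1(F^{-1}(V^0),F^*E)=S\otimes_AH^1(V^0,E),
\]
so (H3) holds by faithful flatness. We conclude by Proposition \ref{prop:coker} and the isomorphism of graded $A$-modules $S\simeq\big(S/(F_0,\dots,F_m)\big)\otimes_\CC A$. For the last assertion, note that $S/(F_0,\dots,F_m)$ is nonzero in every positive degree when $n>m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\Unf(\alpha)=0$. By Theorem \ref{thm1} we may assume that $m>n\ge3$, and by Proposition \ref{prop:coker} it suffices to check (H1)--(H3). Take $V^0=V\setminus Z$. The resolution of Lemma \ref{lem:split} stays exact after pullback, since its first map is a generically injective map of free modules. Thus $\Tor_1^A(S,E)=0$, and $F^*E$ has projective dimension at most one. It is locally free outside $F^{-1}(Z)$, which has codimension at least three. This gives (H2).

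Suppose that $n\ge c(\alpha)$, and let $U$ be the $\sigma$-transverse locus. By parts (1) and (3) of Lemma \ref{lem:generic}, $F^*E$ has depth at least three at every prime outside $U$. Hence $H^1(U,F^*E)=0$.

Suppose now that $k\ge\kappa=\kappa(\alpha)$, and let $U$ be the $\sigma$-transverse locus in $F^{-1}(V^0)$. By Lemma \ref{lem:generic}(1) and \eqref{eq:H1}, we must show that $H^1(V^0,E)_\delta$ injects into $H^1(F^{-1}(V^0),F^*E)$. Since $H^1(V^0,\OO)=0$, the connecting map is an injection
\[
H^1(V^0,E)\hookrightarrow H^2(V^0,T_\sigma)=H^3_Z(A)^{\oplus(m-q)} .
\]
It commutes with pullback. Let $Z^\circ$ be the set where the reduced variety $Z$ is smooth of codimension three. As $Z\setminus Z^\circ$ has codimension at least four, a class in $H^3_Z(A)$ is determined by its germs along $Z^\circ$. In local equations $\xi_1,\xi_2,\xi_3$ of $Z^\circ$, such a germ is a finite sum $\sum g_I/\xi^I$ with $I\in\mathbb Z_{>0}^3$. The terms of highest order $|I|$ define a section of a vector bundle on $Z^\circ$, which we call the leading term of the class.

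Filter $H^1(V^0,E)_\delta$ by this order. The leading terms form spaces of sections whose dimensions add up to $\kappa$. So there are $p_1,\dots,p_\kappa\in Z^\circ$ such that no nonzero leading term vanishes at all of them, and this is an open condition on the points. Suppose that there are $y_1,\dots,y_\kappa$ with $F(y_j)=p_j$ at which $F$ is transverse to the manifold $Z^\circ$. Near $y_j$ the functions $F^*\xi_i$ are local equations of $F^{-1}(Z)$, and leading terms pull back. Hence no nonzero class has zero pullback.

Such maps $F$ exist. Indeed, choose pairwise non-proportional points $y_j$. With forms of degree at least $\kappa$ one can prescribe the values at all the $y_j$, together with the derivatives at any one of them along a complementary hyperplane. Since $n\ge3$, a general $F$ with $F(y_j)=p_j$ is transverse to $Z^\circ$ at every $y_j$. Finally, the existence of suitable points $y_j$ and $p_j$ is a constructible condition on $F$. By the implicit function theorem it is open in the Euclidean topology. So it holds for generic $F$.
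\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Smoothness is an open condition, so $\Phi$ is smooth at the generic point of $\MM_k\times\mathcal C$. By flatness, it sends this point to the generic point of a component. The induced map of Artin local rings is flat and its fiber is a field. Hence the two rings have the same length.
\end{proof}

\section{Applications}

\subsection{Foliations by curves and foliations on $\PP^3$}

\begin{example}
Let $q=m-1$. Then $\FF^q(X,\delta)$ is open in a projective space. Every $\alpha$ is split, because $T_\sigma$ is reflexive of rank one. Suppose that $d\alpha$ vanishes in codimension at least three for some $\alpha$. Theorem \ref{thm1} gives a generically reduced component of $\FF^q(\PP^n,k\delta)$ for all $n\ge m+1$ and $k\ge1$. This recovers the components of \cite{CLE,CSL}, and allows arbitrary weights. For $m=2$ it gives the first row of the table.
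\end{example}

\begin{example}
Let $\mathcal C$ be a component of $\FF^1(\PP^3,\delta)$ that contains a regular foliation. Its pullbacks fill out a component of $\FF^1(\PP^n,k\delta)$ for all $n\ge3$ and $k\ge1$. In particular, pullback by generic endomorphisms of $\PP^3$ takes such components to components. This applies to the exceptional component and to the components $TM_s$ considered in \cite[\S4]{GMQV}, whose general members are split with finitely many non-Kupka points. No reducedness assumption is needed.
\end{example}

\subsection{Foliations induced by group actions}

\begin{example}
The algebras $\g(m)$, $\g_6$ and $\g_7$ of \cite{CP} define rigid split foliations on $\PP^m$ ($m\ge3$), $\PP^6$ and $\PP^7$, with $d\alpha$ vanishing in codimension at least three. Their pullbacks fill out components for every $k$ when $n\ge m$, $n\ge6$ and $n\ge7$ respectively. By Theorem \ref{thm2}, they do so for every $n\ge3$ when $k\ge\kappa(\alpha)$.
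\end{example}

\begin{example}
Let $m>q$ and $\alpha=x_0\cdots x_m\bigwedge_{j=1}^q\sum_i\lambda_{ji}\,dx_i/x_i$, where the $\lambda_{ji}$ are generic subject to $\sum_i\lambda_{ji}e_i=0$. Then $Z$ is the set where at least $q+2$ coordinates vanish. Also $T_\sigma=A\otimes\mathfrak t$, where $\mathfrak t$ is a generic space of traceless diagonal vector fields of dimension $m-q$. So $c(\alpha)=0$ if $q\ge2$. If $q=1$, then $\mathfrak t$ is generically transitive on each component of $Z$, and $c(\alpha)\le3$. Thus Theorem \ref{thm2} applies for all $n\ge q+2$ and all $k$.

Let $\eta$ be tangent to $\sigma$ and of degree $\delta=\sum e_i$, and let $v\in\mathfrak t$ be generic. By Lemmas \ref{lem:LA} and \ref{lem:split}, $L_v\eta=d\,i_v\eta=L_w\sigma$ for some field $w$ of degree zero. On forms of degree $\delta$ the operator $L_v$ is diagonalizable, and its kernel consists of the forms of multidegree $(1,\dots,1)$. Hence, modulo forms $L_w\sigma$, the form $\eta$ comes from a variation of the $\lambda_{ji}$. It follows that these foliations and their images under graded automorphisms of $A$ fill out a generically reduced component.

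By Corollary \ref{cor}, the forms $F_0\cdots F_m\bigwedge_j\sum_i\lambda_{ji}\,dF_i/F_i$ fill out a generically reduced component for all $n\ge q+2$, all $m>q$ and all degrees. That they form a component is due to \cite{CA,CLlog}. Reducedness was studied in \cite{CGM} for $q=1$ and in \cite{Gar} for $q=2$.
\end{example}

\section{A word on the sharpness of the bounds}

\begin{remark}\label{rem:curves}
The condition $n\ge q+2$ is necessary. Take $n=q+1$ and $\alpha=i_R(dx_0\wedge\dots\wedge dx_q)$ on $\PP^m$. Every $q$-form on $\PP^n$ is integrable, so $\dim\FF^q(\PP^n,kn)\sim n(kn)^n/n!$ as $k\to\infty$. The rank of $d\Phi$ is at most $n\dim S_k+O(1)\sim nk^n/n!$, which is smaller.
\end{remark}

The rest of this section proves Theorem \ref{thm3}. The examples come from vector bundles on $\PP^2$ which lose one section under deformation. From now on $x,y,z$ are the coordinates of $\PP^2$.

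\subsection{A general construction}

Let $\VV$ be a vector bundle on $\PP^2$ with a resolution
\begin{equation}\label{eq:res}
0\to\OO(-3)\oplus\KK_1\to\OO^h\oplus\KK_0\to\VV\to0 .
\end{equation}
Here $\KK_1$ is a sum of copies of $\OO(-1)$ and $\OO(-2)$, and $\KK_0$ is a sum of line bundles of positive degree. Then $H^1(\VV)=\CC$, $H^2(\VV)=0$, and $H^1(\VV(j))=0$ for $j>0$. Let $s_1,\dots,s_h$ be the sections given by $\OO^h$.

Let $\TT$ be the total space of the pullback of $\VV$ to $\CC^3\setminus\{0\}$. Let $V$ have coordinates $x,y,z,t_1,\dots,t_h$ of weight one, and one coordinate of weight $a+1$ for each summand $\OO(a)$ of $\KK_0$. The resolution gives a smooth surjection $\pi:V\setminus\{x=y=z=0\}\to\TT$, and $R$ descends to $\TT$.

Call a homogeneous integrable $q$-form $\gamma$ on $\TT$ with $i_R\gamma=0$ \emph{admissible} if:
\begin{itemize}
\item $\gamma$ and $d\gamma$ vanish in codimension at least two and three respectively;
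\item $\ker\gamma$ is freely generated by homogeneous fields of degrees $\ge0$.
\end{itemize}
In this case $\alpha=\pi^*\gamma$ extends to $V$, and $d\alpha$ vanishes in codimension at least three. The relative tangent bundle of $\pi$ is freely generated by the columns of the matrix in \eqref{eq:res}, which are fields of degree $0$, $1$ or $2$. Since $H^1(\OO)=0$ on the domain of $\pi$, the generators of $\ker\gamma$ lift. So $\alpha$ is split, with non-positive splitting.

Call a linear form $\sum\ell_it_i$ \emph{realizable} if there is a first order deformation $(\VV_\varepsilon,\gamma_\varepsilon)$ along which the map $\KK_0\to\VV$ lifts, and for which the obstruction to lifting $s_i$ is $\ell_i\in H^1(\VV)=\CC$. We require $\gamma_\varepsilon$ to be homogeneous, integrable and killed by $i_R$.

\begin{lemma}\label{lem:unstable}
Let $\gamma$ be admissible, and suppose that the realizable forms contain a vector space of dimension $r$. If $n\ge q+2$ and $\dim S_k\le r+2$, then $d\Phi_{(F,\alpha)}$ is not surjective for generic $F$.
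\end{lemma}

\begin{proof}
The map $\bar F=(F^*x,F^*y,F^*z):Y\to\CC^3$ is faithfully flat. Since $\dim S_k<r+3$, there are a nonzero realizable form $\ell$ and a linear form $\ell'(x,y,z)$ with $F^*\ell=F^*\ell'$. After a change of basis we have $\ell=t_1$. Along the corresponding deformation $s_2,\dots,s_h$ lift and $s_1$ does not. The section $\ell's_1$ lifts, because $H^1(\VV(1))=0$. Therefore the section $s=\pi\circ F$ of $\bar F^*\VV$ lifts to a homogeneous section $s_\varepsilon$ of $\bar F^*\VV_\varepsilon$. The form $\omega_\varepsilon=s_\varepsilon^*\gamma_\varepsilon$ extends to $Y$ and is a first order deformation of $\omega=F^*\alpha$.

Suppose that $\omega_\varepsilon=F_\varepsilon^*\alpha_\varepsilon$. Let $U$ be the set where $d\omega\ne0$ and $\bar F\ne0$. Its complement has codimension at least three by Lemma \ref{lem:generic}. On $U$ the form $d\omega_\varepsilon$ is locally a product of independent $1$-forms, so its contractions with vector fields form a vector bundle $N_\varepsilon$. Contraction with $d\alpha_\varepsilon$ or $d\gamma_\varepsilon$, followed by pullback, gives surjections
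\[
F_\varepsilon^*T_V\longrightarrow N_\varepsilon\longleftarrow s_\varepsilon^*T_{\TT_\varepsilon}.
\]
The kernel of the second map is an extension of $s^*\ker d\gamma$ by itself. As in Lemma \ref{lem:split}, $\ker d\gamma$ is a direct summand of the free sheaf $\ker\gamma$. Hence $H^1(U,s^*\ker d\gamma)=0$. So the image of $\partial/\partial t_1$ in $N_\varepsilon$ lifts to a section $v_\varepsilon$ of $s_\varepsilon^*T_{\TT_\varepsilon}$ whose reduction is the vertical vector $d\pi(\partial/\partial t_1)=\bar F^*s_1$.

The projection of $v_\varepsilon$ to $\bar F^*T_{\CC^3}$ is $\varepsilon w$, where $w$ is a combination of $\partial_x,\partial_y,\partial_z$. Then $v_\varepsilon-\varepsilon\,d\pi(w)$ is vertical. It is thus a section of $\bar F^*\VV_\varepsilon$ over $U$ lifting $\bar F^*s_1$. But the obstruction to such a lift is the pullback of the obstruction for $s_1$ to
\[
H^1(U,\bar F^*\VV)=S\otimes_{\CC[x,y,z]}H^1(\CC^3\setminus\{0\},\VV).
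\]
It is nonzero by faithful flatness, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Take $h=m-2$, $\KK_0=0$, $\KK_1=\OO(-1)^{h-q-1}$ and a general matrix in \eqref{eq:res}. The matrix drops rank in codimension $q+1\ge3$, so $\VV$ is a vector bundle of rank $q$. The obstruction map $\Ext^1(\VV,\VV)\to\Ext^1(\OO^h,\VV)$ is onto, because $\Ext^1(\OO(-3)\oplus\KK_1,\VV)=0$.

The vector fields on $\TT$ that are linear in the fibers and have degree $l$ are the sections of $\mathcal A(l)$, where $\mathcal A$ is an extension of $\OO(1)^3$ by $\mathcal End\,\VV$. Choose $l>0$ so that $\mathcal A(l)$ is globally generated and $H^1(\mathcal A(l))=0$, and let $v$ be a general section. Let $R'$ be the Euler field of the fibers and $\mathrm{vol}$ a homogeneous volume form on $\TT$. Put $\gamma=i_{R'}i_vi_R\mathrm{vol}$. This $q$-form is integrable, since $R,R',v$ span a Lie algebra.

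Off the zero section, $\gamma$ vanishes in codimension at least $q+1\ge3$ by Bertini's theorem. The zero section has codimension $q\ge2$. Along it, Cartan's formula gives $d\gamma=q\,i_vi_R\mathrm{vol}$, which is generically nonzero. The fields $R,R',v$ are independent in codimension one, so they freely generate $\ker\gamma$. Thus $\gamma$ is admissible. Both $v$ and $\mathrm{vol}$ lift to every deformation of $\VV$, so every linear form in the $t_i$ is realizable. Now apply Lemma \ref{lem:unstable} with $r=m-2$.
\end{proof}

\subsection{The example in codimension one}

A \emph{box of type $(\mu,\nu)$} is a subscheme $B\subseteq\CC^2$ with ideal $((x-x_B)^\mu,(y-y_B)^\nu)$. Fix $r\ge2$. Let $\Gamma'$ be a union of boxes with general centers: $B_0,\dots,B_r$ of type $(2,3)$, and one box of type $(l,2)$ for each $3\le l\le2r-1$. Let $\Gamma=\Gamma'\cup(-\Gamma')\subseteq\PP^2$. Its length is $8r^2+8r$. For $\lambda\in\CC^r$, let $\Gamma_\varepsilon$ be obtained from $\Gamma$ by translating $B_s$ by $(0,\varepsilon\lambda_s)$ for $1\le s\le r$.

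\begin{lemma}\label{lem:boxes}
There is a resolution
\[
0\to\OO(-4r-3)^{2r}\to\OO(-4r)\oplus\OO(-4r-1)^{2r}\to\mathcal I_\Gamma\to0 .
\]
If $\lambda\ne0$, the generator of degree $4r$ does not lift to $\mathcal I_{\Gamma_\varepsilon}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the nonconstant monomials of even degree at most $4r$ form a basis of $\OO_{\Gamma'}$.} We use the diagram cutting method of \cite{Dum}. Arrange these monomials $x^iy^j$ in rows according to $j$. The rows $j=0,1,2$ have length $2r$. The other rows come in pairs, of lengths $2r-1,\dots,2,1$. Assign the last four rows to $B_0$, and the pair of length $l\ge3$ to the box of type $(l,2)$. For $1\le s\le r$, assign to $B_s$ the six monomials of the first three rows that have degree $4s-2$ or $4s$.

The monomials assigned to a box of type $(\mu,\nu)$ form a basis of its coordinate ring. To see this, apply the operators $(x\partial_x)^a(y\partial_y)^b$ at the center. We must check that no nonzero polynomial of degree $<\mu$ in $i$ and $<\nu$ in $j$ vanishes at all the exponents. This is clear for $\nu$ rows of $\mu$ points. For $B_0$, such a polynomial is divisible by the equations of the two rows of length two. The quotient is an affine function of $i$ vanishing at $i=0,1$, so it is zero.

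Now take the Laplace expansion, by boxes, of the determinant of the full evaluation map. Each assignment of monomials to boxes contributes a constant times $\prod_Bx_B^{\sum i}y_B^{\sum j}$, and our constant is nonzero. No other assignment gives the same product. Indeed, going down from the last row, each of our groups is the only subset of its size among the remaining monomials that maximizes $\sum j$. In the first three rows the same holds with $\sum(i+j)$. This proves Step 1.

Let $\Gamma''\subseteq\Gamma'$ be obtained by shrinking $B_1,\dots,B_r$ to type $(2,2)$. The same argument, with the row $j=0$ omitted, gives a basis of $\OO_{\Gamma''}$. Dividing by the unit $y$, we find:
\begin{equation}\label{eq:odd}
\text{no nonzero odd polynomial of degree $<4r$ vanishes on $\Gamma''$.}
\end{equation}

\emph{Step 2: the resolution.} Let $I_j$ be the space of polynomials of degree at most $j$ vanishing on $\Gamma$. A polynomial vanishes on $\Gamma$ exactly when its even and odd parts vanish on $\Gamma'$. Hence $I_{4r}=\CC G$, with $G$ even and $G(0,0)=1$, and so $I_{4r-1}=0$. Multiplying the basis of Step 1 by $x$, we see that $H^1(\mathcal I_\Gamma(4r+1))=0$. It follows that $\dim I_{4r+1}=2r+3$ and $\dim I_{4r+2}=6r+6$, and that $\mathcal I_\Gamma$ is $(4r+2)$-regular.

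Consider the relations $g_0+xg_1+yg_2=0$ with $g_i\in I_{4r+1}$, split by parity. Those with $g_1,g_2$ even form a space of dimension two. If $g_1,g_2$ are odd, then $g_0$ is a multiple of $G$ vanishing at the origin, so $g_0=0$. Then $(g_1,g_2)$ is a multiple of $(yG,-xG)$. Therefore $I_{4r+1}+xI_{4r+1}+yI_{4r+1}$ has dimension $3(2r+3)-3=6r+6$. So there are no minimal generators and no minimal relations in degree $4r+2$, and the resolution follows.

\emph{Step 3: $G$ does not lift.} We first show that $\partial_yG\ne0$ in $\OO_{B_s}$ for every $s$. Otherwise, by the symmetry among these boxes, it vanishes for all $0\le s\le r$ and all general centers. Differentiate the conditions defining $G$ with respect to $y_{B_s}$. We find that $\partial G/\partial y_{B_s}$ vanishes on $\Gamma'$. It has no constant term, so it is zero by Step 1. Thus $G$ does not depend on $y_{B_s}$, which forces $(x-x_{B_s})^2$ to divide $G$. Being even, $G$ is then divisible by $\prod_{s=0}^r(x^2-x_{B_s}^2)^2$. This has degree $4r+4$, a contradiction.

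Suppose now that $G+\varepsilon G_1$ vanishes on $\Gamma_\varepsilon$, with $\deg G_1\le4r$. Then $G_1=-\lambda_s\partial_yG$ on $B_s$ for $1\le s\le r$, and $G_1=0$ on all other boxes of $\Gamma$. The odd polynomial $G_1(x,y)-G_1(-x,-y)$ agrees with $G_1$ on $\Gamma'$. So it vanishes on $\Gamma''$, and it is zero by \eqref{eq:odd}. Hence $\lambda_s\partial_yG=0$ on every $B_s$, and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
\emph{The bundle.} Choose distinct constants $c_B$, one for each box $B$ of $\Gamma$. Let $\varphi(x)$ and $\psi(y)$ be general polynomials of the same large degree $d$ such that
\[
\varphi\equiv c_B\bmod(x-x_B)^\mu,\qquad\psi\equiv c_B\bmod(y-y_B)^\nu
\]
for every box $B$ of type $(\mu,\nu)$. Their local degrees at $x_B$ and $y_B$ are exactly $\mu$ and $\nu$, and their other critical points are simple. Denote all the critical points by $x_i$ and $y_j$, with local degrees $\mu_i$ and $\nu_j$. Then $\varphi(x_i)=\psi(y_j)$ only when $(x_i,y_j)$ is the center of a box, and in that case $\mu_i\ne\nu_j$.

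Homogenize $\varphi$ and $\psi$ with $z$, and put $a=\prod(x-x_iz)^{\mu_i}$ and $b=\prod(y-y_jz)^{\nu_j}$. The forms $\varphi-\psi$, $a$, $b$ generate the sheaf $\mathcal I_\Gamma$. Let
\[
\WW=\{(g,g_1,g_2):(\varphi-\psi)g+ag_1-bg_2=0\}\subseteq\KK=\OO(-d)\oplus\OO(-\deg a)\oplus\OO(-\deg b)
\]
be their bundle of syzygies. It has rank two, so $\VV=\WW^\vee(-4r-3)$ is a twist of $\WW$. By Lemma \ref{lem:boxes}, $\WW$ is the kernel of a surjection $\KK\oplus\OO(-4r-3)^{2r}\to\OO(-4r)\oplus\OO(-4r-1)^{2r}$. Dualizing gives \eqref{eq:res}, with $h=2r$, $\KK_1=\OO(-2)^{2r}$ and $\KK_0=\KK^\vee(-4r-3)$. In particular $m=2r+5$.

\emph{The form.} On $\TT$ define
\[
f_0=\varphi g+ag_1=\psi g+bg_2,\qquad f_1=z^dg,\qquad\gamma=\frac{f_1\,df_0-f_0\,df_1}{z^{d-1}\,\partial_x\varphi\;\partial_y\psi}.
\]
This form is homogeneous, integrable and killed by $i_R$. The map $(f_0,f_1)$ identifies $\WW$ with the sheaf of pairs such that
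\[
z^d\mid f_1,\qquad(x-x_iz)^{\mu_i}\mid f_0-\varphi(x_i)f_1,\qquad(y-y_jz)^{\nu_j}\mid f_0-\psi(y_j)f_1 .
\]
Let $D$ be the union of the lines appearing here. Apart from the two points $x=z=0$ and $y=z=0$, it has only nodes.

Near a node $\xi_1=\xi_2=0$, make a constant linear change of $(f_0,f_1)$. In suitable fiber coordinates $w_0,w_1$, the pair becomes $(\xi_1^{\mu_i}w_0,\xi_2^{\nu_j}w_1)$ if $\varphi(x_i)\ne\psi(y_j)$, and $(\xi_1^{\mu_i}\xi_2^{\nu_j}w_0,w_1)$ otherwise. So, up to a unit,
\[
\gamma=\xi_1\xi_2w_0w_1\Big(\mu_i\frac{d\xi_1}{\xi_1}\mp\nu_j\frac{d\xi_2}{\xi_2}+\frac{dw_0}{w_0}-\frac{dw_1}{w_1}\Big),
\]
with the plus sign only at centers of boxes. At smooth points of $D$, and off $D$, the same formula holds with fewer factors $\xi$ (along $z=0$ the exponent is $d$). In all cases the residues are nonzero and pairwise distinct. Hence $\gamma$ is regular and vanishes in codimension two, and $d\gamma\ne0$ at the general point of each component of its zero set in this region.

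The preimage of the point $x=z=0$ is irreducible of codimension two, and $g,g_1$ are fiber coordinates near it. We have $z^d\,d\varphi-\varphi\,d(z^d)=z^{d-1}\partial_x\varphi\,(z\,dx-x\,dz)$. Therefore
\[
\partial_y\psi\cdot\gamma=g^2(z\,dx-x\,dz)+\cdots,
\]
where the omitted coefficients have order at least $\deg a-d+1\ge2$ in $(x,z)$. So $d\gamma\ne0$ at the general point of this preimage. The point $y=z=0$ is treated in the same way.

Next consider the Euler field of the fibers and the three fields
\[
x\partial_x+y\partial_y+z\partial_z,\qquad\prod(x-x_iz)\,\partial_x,\qquad\prod(y-y_jz)\,\partial_y,
\]
lifted so that they kill $f_0$ and $f_1$. The latter three are a basis of the fields tangent to $D$. In the local coordinates above, the four fields are regular and independent in codimension one. So they freely generate $\ker\gamma$, and $\gamma$ is admissible.

\emph{The deformations.} For $\lambda\in\CC^r$, use Hermite interpolation to deform $\psi$, linearly in $\lambda$, so that its defining congruences hold for $\Gamma_\varepsilon$. The simple critical points deform uniquely. The same formulas then define $b_\varepsilon$, $\WW_\varepsilon$, $\VV_\varepsilon$ and $\gamma_\varepsilon$. The local expression above shows that $\gamma_\varepsilon$ is regular, and the map $\KK_0\to\VV$ lifts by construction. We obtain a realizable form depending linearly on $\lambda$.

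If this form is zero, all sections of $\VV$ lift. Since $H^2(\VV)=0$, we then have $\dim_\CC H^1(\VV_\varepsilon)=2$. By Serre duality, this space is dual to $H^1(\WW_\varepsilon(4r))=H^0(\mathcal I_{\Gamma_\varepsilon}(4r))$. So the generator of degree $4r$ lifts, and $\lambda=0$ by Lemma \ref{lem:boxes}. Hence the realizable forms contain a space of dimension $r$, and Lemma \ref{lem:unstable} finishes the proof.
\end{proof}

\end{document}
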